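\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\medskip\emph{Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\Long}{\mathsf{Long}}
\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\tc}{\mathsf{tc}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\cov}{\vartriangleleft}

\begin{document}

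\title{On the Bourbaki-Witt Theorem and Reflection\\
  in Intuitionistic Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In intuitionistic set theory with Collection, the Bourbaki-Witt
  fixed-point theorem implies the Relation Reflection Scheme. Together
  with Dependent Choice it therefore implies Relativized Dependent
  Choice and the full L\'evy-Montague reflection principle. Without any
  choice, full reflection holds if fixed points are reached by
  transfinite iteration, and the negation of any instance of reflection
  yields a progressive map on a chain-complete poset with no fixed point.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many mathematical constructions repeat an operation until nothing new
appears. Two classical theorems tell us that such a process succeeds.
Within a set we have the Bourbaki-Witt theorem~\cite{Bourbaki,Witt},
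which provides a fixed point for every progressive map on a
chain-complete poset. In the universe at large we have the reflection
principle, which provides a set containing witnesses for its own
elements. Both are proved in~$\ZF$ without choice, and both proofs
use excluded middle.

The constructive status of the first theorem is known.
Bauer~\cite{Bauer} refuted it in the effective topos, while Bauer and
Lumsdaine~\cite{BL} showed that it holds in every cocomplete topos. The
status of the second is an old problem. Replacement, Collection and
Reflection are classically equivalent. Friedman and
\v{S}\v{c}edrov~\cite{FS} separated the first two intuitionistically,
but it is not known whether the intuitionistic set theory~$\IZF$, which
has Collection, proves Reflection~\cite[Section~4]{Lubarsky}. The
difficulty is already present in Aczel's \emph{Relation Reflection
  Scheme}~\cite{Aczel}, which says of classes $X$ and~$R$:
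\begin{quote}
  If $\forall x \in X\, \exists y \in X\, R(x,y)$, then every subset
  of~$X$ is contained in a set $D \subseteq X$ such that $\forall x \in
  D\, \exists y \in D\, R(x,y)$.
\end{quote}
Collection supplies one round of witnesses. To repeat it infinitely
often we would classically take the witnesses of least rank, and
intuitionistically there need not be any.

I show that the two problems are linked: over~$\IZF$, the Bourbaki-Witt
theorem implies the Relation Reflection Scheme. Thus a single
choice-free statement about small posets yields a closure principle for
arbitrary classes. The full reflection principle follows if we add
Dependent Choice, or if we assume that fixed points are reached by
transfinite iteration. I do not settle whether $\IZF$ alone proves
reflection, but I show that any model which refutes it must contain a
counterexample to the Bourbaki-Witt theorem.

The argument runs as follows. We look at the universe from a classical
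Boolean-valued model, in which our sets are atoms. The Bourbaki-Witt
theorem allows us to assume, while proving a statement~$A$, that there
are arbitrarily long trichotomous ordinals ``unless~$A$''. From this we
deduce that the sets of bounded Boolean-valued size form a set. Sizes
are not linearly ordered, but the classical model can sort them into
well-ordered levels, each of which carries only boundedly many
invariants. We then find a closed set by working downwards: we start
with a very large set and keep discarding the elements that lack
witnesses. The levels bound the length of this process \emph{before}
the large set is chosen, so that Collection can make the set large
enough to survive. The Boolean-valued model is described in
Appendix~\ref{sec:model}.

\section{A classical cover of the universe}
\label{sec:cover}

We work in~$\IZF$, whose axioms are Extensionality, Pairing, Union,
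Infinity, Power set, and the schemes of $\in$-induction, Separation and
Collection. By Separation every formula has a truth value in $\Omega =
\pow{\set{0}}$, from which we do not distinguish it. Collection may be
applied to a truth value: if $A$ implies $\exists y\, \phi(y)$, then
there is a set of such~$y$ which is inhabited when $A$ holds.

There is a complete Boolean algebra~$B$ and a $B$-valued model~$\MM$ of
\emph{classical} set theory with a class of atoms. Its objects are
given by \emph{names}, and $\sem{\psi} \in B$ is the value of a
formula~$\psi$. Every actual set~$x$ names an atom of~$\MM$, which we
again write as~$x$. For every formula~$\phi$ of set theory, the
language of~$\MM$ has a predicate $\Box\phi$ on atoms, with the same
free variables. In~$\MM$ the letters $a, b, c, d, i, j, k, t, x, y, z,
W$ range over atoms, and for an atom~$a$ we put
\begin{equation*}
  a^* = \set{x \such \Box(x \in a)}.
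\end{equation*}
For $A \in \Omega$ we write $\Vdash_A \psi$ when $\sem{\Box A \lor
  \psi} = 1$, and we drop the subscript when $A = \bot$. Thus to
establish $\Vdash_A \psi$ we argue classically in~$\MM$, assuming
$\lnot\Box A$. A \emph{term} is a definition in the language of~$\MM$,
possibly with names as parameters, which determines a unique set with
value~$1$.

The following proposition, proved in the appendix, lists what we need
to know about~$\MM$.

\begin{proposition}
  \label{prop:rules}
  Let $\phi$ be a formula of set theory, $\psi$ a formula of~$\MM$, and
  $A \in \Omega$.
  \begin{enumerate}
  \item[\textup{(M1)}] $\MM$ satisfies classical $\ZF$ with atoms,
    including Separation and Collection for its whole language. Also,
    $\Vdash_A \forall x\, \psi(x)$ if and only if $\Vdash_A \psi(x)$
    for every actual set~$x$.
  \item[\textup{(M2)}] $\Box$ commutes with $\bot$, $\land$, $\lor$,
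    $\exists$ and equality.
  \item[\textup{(M3)}] $\Vdash_A (\Box\phi \lthen \psi)$ if and only if
    $\phi$ implies $\Vdash_A \psi$.
  \item[\textup{(M4)}] $\Vdash_A \Box\phi$ if and only if $A \lor \phi$.
  \item[\textup{(M5)}] In~$\MM$ each $a^*$ is a set, and every set of
    atoms is contained in some~$a^*$.
  \item[\textup{(M6)}] If $\Vdash_A \exists x\, \psi(x)$, then there is
    a set~$S$ with $\Vdash_A \exists x \in S^*\, \psi(x)$.
  \item[\textup{(M7)}] For every ordinal term~$\kappa$ there is a
    set~$Q$ of names with the following property. For every ordinal
    term $\tau(p)$ with parameters~$p$ there is a class function $e$
    with values in~$Q$ such that $\Vdash e(p) = \min(\tau(p), \kappa)$.
  \end{enumerate}
\end{proposition}

We call $e(p)$ the \emph{code} of $\tau(p)$ below~$\kappa$. By~(M3)
and~(M4), if $\phi$ implies $\phi'$ for all values of the variables,
then $\Box\phi$ implies $\Box\phi'$ in~$\MM$. We use this fact,
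together with~(M2), without further comment. For example, a map $X \to
Y$ induces a map $X^* \to Y^*$, and $B^*$ is a Boolean algebra
in~$\MM$. Note that $\Box$ need not commute with $\lthen$ or~$\forall$,
so $X^* = Y^*$ is weaker than $\Box(X = Y)$. We never use choice
in~$\MM$. The \emph{Hartogs number} of a set in~$\MM$ is the least
ordinal that does not inject into it.

\section{Long ordinals}
\label{sec:ordinals}

A \emph{chain} in a poset is a subset in which $x \leq y$ or $y \leq x$
for all $x$ and~$y$. A poset is \emph{chain-complete} when all its
chains have suprema, and an endomap~$f$ is \emph{progressive} when $x
\leq f(x)$ for all~$x$. We write $\BW$ for the statement that every
progressive map on a chain-complete poset has a fixed point.

Let $A \in \Omega$. An \emph{$A$-ordinal} is a set~$W$ with a
transitive relation~$<$ such that:
\begin{enumerate}
\item for all $i, j \in W$ we have $A \lor i < j \lor i = j \lor j < i$;
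\item if $S \subseteq W$ contains every $i$ such that $\forall j < i\,
  (A \lor j \in S)$, then $\forall i \in W\, (A \lor i \in S)$.
\end{enumerate}
The $\bot$-ordinals are the \emph{trichotomous ordinals} of~\cite{BL}.
For a property of~$i$ which is implied by~$A$, the second condition is
ordinary induction. We write $W_i$ for the set of predecessors of~$i$.

\begin{lemma}
  \label{lemma:well-order}
  If $W$ is an $A$-ordinal then $\Vdash_A$ ``$W^*$ is well-ordered by
  the relation $\Box(i < j)$''.
\end{lemma}

\begin{proof}
  Transitivity and trichotomy follow from~(M2). Given a formula
  $\psi$, let $\pi$ say that $\psi$ holds at an element of $W^*$
  whenever it holds at all its predecessors. The property $\Vdash_A (\pi
  \lthen \psi(i))$ is implied by~$A$, and by~(M3) it holds at~$i$ if it
  holds at all $j < i$. Hence it holds for all $i \in W$.
\end{proof}

In~$\MM$ let $|W|$ be the order type of~$W^*$, or $0$ if $W^*$ is not
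well-ordered. Call an atom~$W$ \emph{admissible} when $\Box(\text{$W$
  is an $A$-ordinal})$. Let $\Bd$ be the sentence ``the ordinals $|W|$
with $W$ admissible are bounded'', and define
\begin{equation*}
  \Long(A) \iff {\Vdash_A \lnot\Bd}.
\end{equation*}
Bauer and Lumsdaine~\cite{BL} obtain a counterexample to $\BW$ from a
set of all trichotomous ordinals. The next proposition adapts their
idea. It is our only use of fixed points of progressive maps until
Proposition~\ref{prop:iteration}.

\begin{proposition}
  \label{prop:key}
  Suppose $\Long(A)$ implies~$A$. Then there is a progressive map on a
  chain-complete poset such that the existence of a fixed point
  implies~$A$. Hence, under~$\BW$, we may assume $\Long(A)$ when
  proving~$A$.
\end{proposition}

\begin{proof}
  In~$\MM$ let $\kappa$ be the least strict bound of the ordinals $|W|$
  with $W$ admissible if $\Bd$ holds, and $0$ otherwise. Take~$Q$
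  from~(M7) and let $e(W)$ be the code of $|W|$ below~$\kappa$. For
  every $A$-ordinal~$W$ we have $\Vdash_A (\Bd \lthen e(W) = |W|)$.
  Define a transitive relation on~$Q$ by
  \begin{equation*}
    q < q' \iff {\Vdash_A (\Bd \lthen \text{$q, q'$ are ordinals and $q \in q'$})}.
  \end{equation*}
  If $q < q$ then $\Long(A)$, and so~$A$.

  Let $P$ be the set of those $W \subseteq Q$ which are $A$-ordinals
  under~$<$ and satisfy $q < e(W)$ for all $q \in W$. Order it by end
  extension:
  \begin{equation*}
    W \sqsubseteq W' \iff W \subseteq W' \land
    \forall q \in W\, \forall q' \in W'\, (q' < q \lthen A \lor q' \in W).
  \end{equation*}
  Consider the union~$U$ of a chain in~$P$. It satisfies the first
  condition on $A$-ordinals and it end-extends every member~$W$ of the
  chain. If $S \subseteq U$ satisfies the hypothesis of the second
  condition, then so does $S \cap W$ within~$W$, which shows that $U$
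  is an $A$-ordinal. For $q \in W$ we have $q < e(W)$ and $\Vdash_A |W|
  \leq |U|$, hence $q < e(U)$. Therefore $U \in P$, and it is clearly
  the supremum of the chain.

  For $W \in P$ let $f(W) = W \cup \set{e(W)}$. The new element is
  above all elements of~$W$, and if $e(W) < q$ for some $q \in f(W)$
  then $e(W) < e(W)$ and so~$A$. It follows that $f(W)$ end-extends~$W$
  and is an $A$-ordinal: induct first on~$W$ and then at~$e(W)$. Since
  $\Vdash_A |f(W)| = |W| + 1$ we get $e(W) < e(f(W))$, so $f(W) \in P$.
  Thus $f$ is a progressive map on~$P$. If $f(W) = W$ then $e(W) \in
  W$, hence $e(W) < e(W)$, hence~$A$.
\end{proof}

Long ordinals are useful because monotone sequences indexed by them
must stall. The set~$\WW$ in the next lemma does not depend on the
sequence.

\begin{lemma}
  \label{lemma:stall}
  Suppose $\Long(A)$ and let $\kappa$ be an ordinal term. There is a
  set~$\WW$ of $A$-ordinals with the following property. Let $u(W,i)$
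  be a term such that for every $W \in \WW$
  \begin{quote}
    $\Vdash_A$ ``the sequence $(u(W,i))_{i \in W^*}$ is increasing or
    decreasing under inclusion, and has no strictly monotone
    subsequence of length~$\kappa$''.
  \end{quote}
  Then $A$ holds, or there are $W \in \WW$ and $i < j$ in~$W$ such that
  $\Vdash_A u(W,i) = u(W,j)$.
\end{lemma}

\begin{proof}
  Take~$Q$ from~(M7), and in~$\MM$ let $\theta$ be the Hartogs number
  of~$Q^*$. By $\Long(A)$ and~(M6) there is a set~$\WW$ of $A$-ordinals
  such that $\Vdash_A \exists W \in \WW^*\, (\theta \leq |W|)$.

  In~$\MM$ let $\nu(W,i)$ be the order type of the set of those $k \leq
  i$ at which the sequence takes a value for the first time. By
  assumption $\nu(W,i) < \kappa$. Let $e(W,i)$ be its code
  below~$\kappa$. If $\theta \leq |W|$ then the map $W^* \to Q^*$
  induced by $e(W,{-})$ is not injective, therefore
  \begin{equation*}
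    \Vdash_A \Box\, \exists W \in \WW\, \exists i, j \in W\,
    (i < j \land e(W,i) = e(W,j)).
  \end{equation*}
  By~(M4), either $A$ holds or such $W$, $i$, $j$ actually exist. In
  the latter case $\Vdash_A \nu(W,i) = \nu(W,j)$. So the value at~$j$
  was already taken at or before~$i$, and by monotonicity it is the
  value at~$i$.
\end{proof}

The same pigeonhole argument turns an inequality in~$\MM$ into one that
holds under~$\Box$.

\begin{lemma}
  \label{lemma:spread}
  For every ordinal term~$\lambda$, $\Vdash_A$ ``there is an
  ordinal~$\rho$ such that every admissible~$W$ with $\rho \leq |W|$
  satisfies $\Box(\Vdash_A \lambda < |W|)$''.
\end{lemma}

\begin{proof}
  Let $e(W,i) \in Q$ be the code of $|W_i|$ below $\lambda + 1$.
  Suppose $W$ is an $A$-ordinal, $i < j$ and $e(W,i) = e(W,j)$. Since
  $\Vdash_A |W_i| < |W_j|$, equality of codes gives $\Vdash_A \lambda <
  |W_i|$, and so $\Vdash_A \lambda < |W|$. Hence we may take for~$\rho$
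  the Hartogs number of~$Q^*$.
\end{proof}

Next we describe the discarding process. Let $K$ be a class and $y \cov
Y$ a class relation between elements and subsets of~$K$ which is
monotone in~$Y$. Think of it as saying that $Y$ contains the witnesses
which $y$ requires. For a set $Z \subseteq K$ and an $A$-ordinal~$W$,
let $(Z_i)_{i \in W}$ be the greatest family of subsets of~$Z$
satisfying
\begin{equation}
  \label{eq:discard}
  Z_i = \set{y \in Z \such \forall j < i\, (A \lor y \cov Z_j)}.
\end{equation}
It exists by Tarski's theorem for the complete lattice $\pow{Z}^W$,
which is constructively valid. The sets $Z_i$ decrease with~$i$ and
increase with~$Z$. We suppress their dependence on~$W$.

\begin{lemma}
  \label{lemma:survive}
  Suppose that for every $y \in K$ either $A$ holds or $y \cov Y$ for
  some set $Y \subseteq K$. For every $a \in K$ and every set~$\WW$ of
  $A$-ordinals there is a set $Z \subseteq K$ such that $a \in Z_i$ for
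  all $W \in \WW$ and $i \in W$.
\end{lemma}

\begin{proof}
  Fix~$W$. We show by induction on~$i$ that for every set $S \subseteq
  K$ there is a set $Z \subseteq K$ with $S \subseteq Z_i$. This
  property is implied by~$A$, for then $Z = S$ works. Given~$S$,
  Collection provides $Y \subseteq K$ such that $A \lor y \cov Y$ for
  all $y \in S$. By the induction hypothesis and Collection there is $Z
  \subseteq K$ with $Y \subseteq Z_j$ for all $j < i$, and we may
  enlarge it to contain~$S$. Then $S \subseteq Z_i$. Finally take $S =
  \set{a}$ and apply Collection over all $W$ and~$i$.
\end{proof}

\section{Sizes and levels}
\label{sec:sizes}

Let $\tc(x)$ be the least transitive set that has $x$ as an element.
In~$\MM$ define the \emph{size} $\sigma(x)$ to be the least
ordinal~$\kappa$ for which there is no strictly increasing
$\kappa$-sequence of subsets of $\tc(x)^*$. For actual sets $x$, $y$
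and $b \in B$ let
\begin{equation*}
  x \preceq_b y \iff b \leq \sem{\sigma(x) \leq \sigma(y)},
\end{equation*}
and let $x \sim_b y$ mean $x \preceq_b y \preceq_b x$. We drop the
subscript when $b = 1$. Observe that $x \in y$ implies $x \preceq y$.

\begin{proposition}
  \label{prop:small}
  Assume $\BW$. For every~$y$ the class $\set{x \such x \preceq y}$ is
  a transitive set.
\end{proposition}

\begin{proof}
  Call the class~$C$. It is transitive by the preceding observation.
  Let $A$ be the statement that $C$ is a set. By
  Proposition~\ref{prop:key} we may assume $\Long(A)$. The class $C_A =
  \set{x \in C \such A}$ is a set, by Collection applied to~$A$. Take
  $\WW$ from Lemma~\ref{lemma:stall} for $\kappa = \sigma(y)$. For $x
  \in C$ and $W \in \WW$ let $(T^x_i)_{i \in W}$ be the least family
  satisfying
  \begin{equation*}
    T^x_i = \set{z \in \tc(x) \such
      \forall z' \in z\, (A \lor \exists j < i\, (z' \in T^x_j))}.
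  \end{equation*}

  We first show by induction on~$i$ that some set contains $T^x_i$ for
  all $x \in C$. If $A$ holds then $C$ does. In the induction step
  Collection gives a set~$Z$ containing $T^x_j$ for all $j < i$ and $x
  \in C$, and then $T^x_i \subseteq \pow{Z \cup C_A}$. By Collection
  once more, a single set~$S$ contains $T^x_i$ for all $x$, $W$
  and~$i$.

  Now let $x \in C$. The sets $T^x_i$ increase with~$i$, and $\Vdash
  \sigma(x) \leq \sigma(y)$, so Lemma~\ref{lemma:stall} applies to
  $(T^x_i)^*$. Either $A$ holds, or there are $W$ and $i < j$ such
  that, by~(M4), $A \lor z \in T^x_i$ for all $z \in T^x_j$. In the
  latter case $A \lor z \in T^x_i$ holds for all $z \in \tc(x)$ by
  $\in$-induction, because if it holds for the elements of~$z$ then $z
  \in T^x_j$. In both cases $A \lor x \in S$. Hence $C \subseteq C_A
  \cup S$, and $C$ is a set.
\end{proof}

For the rest of this section we work in~$\MM$, and so we reason
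classically. We write $x \preceq_b y$ in place of $\Box(x \preceq_b
y)$, where now $b$ ranges over the Boolean algebra~$B^*$. Each
$\preceq_b$ is a preorder on the atoms, and for fixed $x$, $y$ the
elements~$b$ with $x \preceq_b y$ form an ideal. We need three more
facts.

\begin{lemma}
  \label{lemma:narrow}
  The following hold in~$\MM$:
  \begin{enumerate}
  \item[\textup{(a)}] For all $x$, $y$ there is $b$ with $x \preceq_b
    y$ and $y \preceq_{\lnot b} x$.
  \item[\textup{(b)}] Every set of atoms has an upper bound
    for~$\preceq$.
  \item[\textup{(c)}] For every~$t$ there is a set~$Z$ of atoms such
    that whenever $x \preceq_b t$, there is $z \in Z$ with $x \sim_b z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statement~(a) holds for actual sets, with $b = \sem{\sigma(x) \leq
    \sigma(y)}$, and so it holds in~$\MM$. Statement~(b) follows
  from~(M5). For~(c), let $t$ be an actual set and consider the codes
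  of the terms $\sigma(x)$ below $\sigma(t) + 1$. By Collection there
  is a set~$S$ which contains, for every code that occurs, an element
  with that code. If $x \preceq_b t$ and $z$ has the same code as~$x$,
  then $x \sim_b z$. So $Z = S^*$ works.
\end{proof}

A function on atoms is \emph{invariant} when $x \sim y$ implies that it
has the same value at $x$ and~$y$. A class~$K$ of atoms is \emph{thin}
when there is an ordinal~$\kappa$ such that, for every set $E \subseteq
K$, every invariant function from~$E$ to ordinals has a range of order
type less than~$\kappa$. By Collection, an invariant class function
from a thin class to ordinals is bounded. The next proposition is our
substitute for the cumulative hierarchy, with thin classes in place of
sets.

\begin{proposition}
  \label{prop:levels}
  In~$\MM$ there is a class function $\lev$ from atoms to ordinals such
  that $\set{x \such \lev(x) \leq \eta}$ is thin for every
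  ordinal~$\eta$.
\end{proposition}

\begin{proof}
  Say that two sets of atoms are \emph{$c$-equivalent} if every element
  of either is $\sim_c$ to an element of the other. Let $s_c(x)$ be the
  least ordinal~$\rho$ for which there is no $\rho$-sequence of
  pairwise $c$-inequivalent subsets of $\set{y \such y \preceq_c x}$.
  It exists by Lemma~\ref{lemma:narrow}(c) and Hartogs' theorem. If $x
  \preceq_c y$ then $s_c(x) \leq s_c(y)$. Call $c \in B^*$ \emph{small}
  when $s_c$ is bounded on the class of all atoms, and call $b$
  \emph{cosmall} when $\lnot b$ is a finite join of small elements. In
  particular $1$ is cosmall. Define
  \begin{equation*}
    \lev(x) = \min_{\text{$b$ cosmall}}\ \sup_{c \leq b}\, s_c(x).
  \end{equation*}

  Fix~$\eta$. By Collection and Lemma~\ref{lemma:narrow}(b) there is
  $t$ such that $s_c(t) > \eta$ for every~$c$ that is not small. Let
  $K_b = \set{x \such x \preceq_b t}$. We claim that
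  \begin{equation}
    \label{eq:level-cover}
    \set{x \such \lev(x) \leq \eta} \subseteq
    \bigcup\nolimits_{\text{$b$ cosmall}} K_b.
  \end{equation}
  Indeed, let $b$ witness $\lev(x) \leq \eta$, and take $d$ with $x
  \preceq_d t$ and $t \preceq_{\lnot d} x$. For $c = b \land \lnot d$
  we have $s_c(t) \leq s_c(x) \leq \eta$, so $c$ is small. Hence $b
  \land d$ is cosmall, and $x \in K_{b \land d}$.

  Next we show that $K_b$ is thin when $b$ is cosmall. Say that $K_b$
  is \emph{thin over~$a$} if the condition for thinness holds for those
  sets~$E$ whose elements are pairwise $\sim_{\lnot a}$. To begin with,
  $K_b$ is thin over~$b$. On such a set~$E$ the relations $\sim_b$
  and~$\sim$ agree, so the range of an invariant function is an image
  of a subset of the set~$Z$ given for~$t$ by
  Lemma~\ref{lemma:narrow}(c). Its order type is therefore less than
  the Hartogs number of~$\pow{Z}$.

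  Suppose $K_b$ is thin over~$a$ with bound~$\kappa$, and $s_c$ is
  bounded by~$\mu$. We show that $K_b$ is thin over $a \lor c$. Let the
  elements of $E \subseteq K_b$ be pairwise $\sim_{\lnot(a \lor c)}$
  and let $f$ be invariant on~$E$. Partition the range of~$f$ by
  putting two values in the same block when their fibres are
  $c$-equivalent. Since $E$ has an upper bound, the blocks, ordered by
  their least elements, have order type less than~$\mu$. Consider one
  block, and take $y \in E$ with $f(y)$ in it. On the set $\set{x \in E
    \such x \sim_c y}$ the function~$f$ takes every value in the block,
  and the elements of this set are pairwise $\sim_{\lnot a}$. So each
  block has order type less than~$\kappa$. Hence the range of~$f$
  injects into $\mu \times \kappa$, which bounds its order type.

  By induction on the number of small elements whose join is $\lnot b$,
  we conclude that $K_b$ is thin over~$1$, that is, thin. Let $\kappa$
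  be a bound which works for all cosmall~$b$.
  By~\eqref{eq:level-cover}, the range of an invariant function on a
  set of atoms of level at most~$\eta$ is a union, indexed by a subset
  of~$B^*$, of sets of ordinals of order type less than~$\kappa$. It is
  thus an image of a subset of $B^* \times \kappa$, and its order type
  is less than the Hartogs number of $\pow{B^* \times \kappa}$.
\end{proof}

\section{Closed sets}
\label{sec:closed}

We return to~$\IZF$. A set~$D$ is \emph{closed} under a class
relation~$R$ when $\forall x \in D\, \exists y \in D\, R(x,y)$.

\begin{theorem}
  \label{thm:main}
  Assume $\BW$. If $\forall x\, \exists y\, R(x,y)$, then every set is
  an element of a transitive set which is closed under~$R$.
\end{theorem}

\begin{proof}
  Let $A$ be the conclusion. By Proposition~\ref{prop:key} we may
  assume $\Long(A)$. Fix a set~$a$, for which we seek a closed set.
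  Whenever Lemma~\ref{lemma:stall} returns the alternative~$A$ we are
  done, so we only treat the other one. Define
  \begin{equation*}
    x \ll y \iff \forall x' \preceq x\, \exists y' \preceq y\, R(x',y').
  \end{equation*}
  This relation respects~$\sim$. By Proposition~\ref{prop:small} and
  Collection, for every~$x$ there is $y$ with $x \ll y$. We shall run
  the discarding process twice, first to find a closed class of bounded
  level, and then to find a closed set inside it.

  \medskip\emph{Step 1: witnesses for a whole level.}
  For a set~$Y$ define the class
  \begin{equation*}
    K(Y) = \set{x \such {\Vdash_A \exists y \in Y^*\, (\lev(x) \leq \lev(y))}},
  \end{equation*}
  which contains~$Y$, and let $y \cov Y$ mean
  \begin{equation*}
    \Vdash_A \forall x\, \bigl(\lev(x) \leq \lev(y) \lthen
    \Box\, \exists x' \in K(Y)\, (x \ll x')\bigr).
  \end{equation*}
  This is monotone in~$Y$ and is implied by~$A$. We claim that for
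  every~$y$ there is $Y$ with $y \cov Y$.

  Let $H(x,W)$ say that there is $x'$ with $x \ll x'$ and $\Vdash_A
  \lev(x') < |W|$. Argue in~$\MM$ under $\lnot\Box A$. For every~$x$,
  Lemma~\ref{lemma:spread}, applied to $\lev(x')$ for some $x'$ with $x
  \ll x'$, shows that there is a least ordinal $\rho(x)$ such that
  $\Box H(x,W)$ for all admissible~$W$ with $\rho(x) \leq |W|$. The
  function~$\rho$ is invariant, so it is bounded on the thin class
  $\set{x \such \lev(x) \leq \lev(y)}$. By $\Long(A)$ some admissible
  $W$ exceeds the bound. Hence by~(M6) there is a set~$\WW$ of
  $A$-ordinals such that
  \begin{equation}
    \label{eq:uniform}
    \Vdash_A \exists W \in \WW^*\, \forall x\,
    (\lev(x) \leq \lev(y) \lthen \Box H(x,W)).
  \end{equation}
  For each $W \in \WW$ consider the codes of the terms $\lev(x')$
  below~$|W|$, and collect an element with each code that occurs. Doing
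  so for all $W \in \WW$, again by Collection, we get a set~$Y$ such
  that $\Vdash_A \lev(x') < |W|$ implies $\Vdash_A \lev(x') = \lev(y')$
  for some $y' \in Y$, and thus $x' \in K(Y)$. Now $y \cov Y$ follows
  from~\eqref{eq:uniform}.

  \medskip\emph{Step 2: a closed class.}
  Take a new set~$\WW$ from Lemma~\ref{lemma:stall} for $\kappa =
  \omega$. Apply Lemma~\ref{lemma:survive} to the class of all sets and
  the relation from Step~1, to get $Z$ with $a \in Z_i$ for all $W \in
  \WW$ and $i \in W$. In~$\MM$ the ordinals
  \begin{equation*}
    \eta_i = \sup \set{\lev(y) + 1 \such y \in Z_i^*}
  \end{equation*}
  decrease with~$i$, and there is no strictly decreasing
  $\omega$-sequence of ordinals. So there are $W$ and $i < j$ with
  $\Vdash_A \eta_i = \eta_j$. Put $\eta = \eta_i$ and $K = K(Z_i)$.
  Then $a \in K$.

  Every $x \in K$ satisfies $\Vdash_A \lev(x) < \eta$, and therefore
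  $\Vdash_A \exists y \in Z_j^*\, (\lev(x) \leq \lev(y))$.
  By~\eqref{eq:discard}, every $y \in Z_j$ satisfies $y \cov Z_i$.
  Using~(M3) we get $\Vdash_A \Box\, \exists x' \in K\, (x \ll x')$,
  and so by~(M4)
  \begin{equation}
    \label{eq:closed-class}
    \forall x \in K\, (A \lor \exists x' \in K\, (x \ll x')).
  \end{equation}

  \medskip\emph{Step 3: a closed set.}
  In~$\MM$ let $\kappa$ be the least limit ordinal which witnesses that
  $\set{x \such \lev(x) \leq \eta}$ is thin. Take $\WW$ from
  Lemma~\ref{lemma:stall} for this~$\kappa$.
  By~\eqref{eq:closed-class} we may apply Lemma~\ref{lemma:survive} to
  the class~$K$, with $y \cov Y$ now meaning $\exists y' \in Y\, (y \ll
  y')$. We get a new set $Z \subseteq K$ with $a \in Z_i$ for all $W
  \in \WW$ and $i \in W$. Each $Z_i$ is closed under~$\sim$ within~$Z$.

  In~$\MM$, under $\lnot\Box A$, the elements of $Z^*$ have level less
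  than~$\eta$. Suppose the sets $Z_i^*$ had a strictly decreasing
  subsequence $(E_\xi)_{\xi < \kappa}$. The function which maps $E_\xi
  \setminus E_{\xi+1}$ to~$\xi$ would be invariant and have
  range~$\kappa$, contrary to the choice of~$\kappa$. So
  Lemma~\ref{lemma:stall} gives $W$ and $i < j$ with $\Vdash_A Z_i^* =
  Z_j^*$. For $y \in Z_i$ we get $A \lor y \in Z_j$ by~(M4), and then
  $A \lor \exists y' \in Z_i\, (y \ll y')$ by~\eqref{eq:discard}.

  By Proposition~\ref{prop:small}, $D = \set{x \such \exists y \in
    Z_i\, (x \preceq y)}$ is a transitive set. It contains~$a$ and
  satisfies
  \begin{equation*}
    \forall x \in D\, (A \lor \exists x' \in D\, R(x,x')).
  \end{equation*}
  If $A$ holds then some transitive closed set has $D$ as an element.
  By Collection applied to~$A$ there is a set~$\mathcal{D}$ of
  transitive closed supersets of~$D$ which is inhabited when $A$ holds.
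  The set $D \cup \bigcup \mathcal{D}$ is transitive, closed under~$R$,
  and contains~$a$.
\end{proof}

\begin{corollary}
  \label{cor:rrs}
  $\IZF + \BW$ proves the Relation Reflection Scheme.
\end{corollary}

\begin{proof}
  Suppose $\forall x \in X\, \exists y \in X\, R(x,y)$ and $a \subseteq
  X$. Let $R'(u,v)$ mean $\forall x \in u \cap X\, \exists y \in v \cap
  X\, R(x,y)$. By Collection $\forall u\, \exists v\, R'(u,v)$. If $D'$
  is closed under~$R'$ and $a \in D'$, then $D = X \cap \bigcup D'$ is
  as required.
\end{proof}

\section{The full reflection principle}
\label{sec:reflection}

The \emph{reflection principle} for a formula $\phi(\vec{x})$ states
that every set belongs to a transitive set~$D$ such that
$\phi(\vec{x}) \Leftrightarrow \phi^D(\vec{x})$ for all $\vec{x} \in
D$. Here $\phi^D$ is $\phi$ with its quantifiers restricted to~$D$.

This amounts to closure under a relation of several arguments. Let
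$\vec{x}$ list all the variables of~$\phi$, and let $R_\phi(\vec{x},
w)$ say that for every subformula $\exists v\, \psi$ or $\forall v\,
\psi$ of~$\phi$ and every $p \in \Omega$, if $\psi(v,\vec{x})$ has
truth value~$p$ for some~$v$, then it does so for some $v \in w$. By
Collection $\forall \vec{x}\, \exists w\, R_\phi(\vec{x}, w)$. Suppose
$D$ is inhabited and transitive, and
\begin{equation}
  \label{eq:tuples}
  \forall \vec{x} \in D\, \exists w \in D\, R_\phi(\vec{x}, w).
\end{equation}
Then each $\psi(v,\vec{x})$ with $\vec{x} \in D$ attains all its truth
values as $v$ ranges over~$D$, and induction on subformulas shows that
$D$ reflects~$\phi$.

\begin{corollary}
  \label{cor:dc}
  $\IZF + \BW$ with Dependent Choice proves Relativized Dependent
  Choice, that is, Dependent Choice for classes, and the reflection
  principle for all formulas.
\end{corollary}

\begin{proof}
  As Aczel~\cite{Aczel} observed, we get the first claim by applying
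  Dependent Choice to the set supplied by Corollary~\ref{cor:rrs}.
  Given~$a$, use it to choose transitive sets $D_0 \subseteq D_1
  \subseteq \cdots$ such that $a \in D_0$ and $D_{n+1}$ contains
  $R_\phi$-witnesses for all tuples from~$D_n$. Their union
  satisfies~\eqref{eq:tuples}.
\end{proof}

When there are long trichotomous ordinals we need no choice.

\begin{theorem}
  \label{thm:reflection}
  $\Long(\bot)$ implies the reflection principle for all formulas.
\end{theorem}

\begin{proof}
  In~$\MM$ let $\lambda(x)$ be the Hartogs number of
  $\pow{\tc(x)}^*$, where the power set is the actual one. Say that a
  set~$S$ \emph{captures}~$y$ when $\Vdash \forall x\, (\lambda(x) \leq
  \lambda(y) \lthen x \in S^*)$.

  Every~$y$ is captured. By~(M6) there is a set~$\WW$ of trichotomous
  ordinals with $\Vdash \exists W \in \WW^*\, (\lambda(y) \leq |W|)$.
  Along each $W \in \WW$ define $V_i = \pow{\bigcup_{j < i} V_j}$, and
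  let $S$ be the union of all these sets. If $\tc(x) \cap V_i = \tc(x)
  \cap V_j$ for some $i < j$, then $\tc(x) \subseteq V_i$ by
  $\in$-induction, and so $x \in S$. In~$\MM$, when $\lambda(x) \leq
  |W|$, the map $W^* \to \pow{\tc(x)}^*$ induced by $i \mapsto \tc(x)
  \cap V_i$ is not injective. Hence $S$ captures~$y$.

  Let $y \cov Y$ mean that $Y$ contains $R_\phi$-witnesses for all
  tuples from some set that captures~$y$. By Collection every~$y$ has
  such a~$Y$. Given~$a$, apply Lemmas~\ref{lemma:stall}
  and~\ref{lemma:survive} as in Step~2 above, with $A = \bot$ and with
  $\lambda$ in place of~$\lev$. We obtain sets $Y = Z_i$ and $Y' = Z_j$
  such that $a \in Y$, every $y \in Y'$ satisfies $y \cov Y$, and
  \begin{equation*}
    \Vdash \sup \set{\lambda(y) + 1 \such y \in Y^*} =
    \sup \set{\lambda(y) + 1 \such y \in Y'^*}.
  \end{equation*}
  Let $D = \set{x \such {\Vdash \exists y \in Y^*\, (\lambda(x) \leq
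      \lambda(y))}}$. By Collection one set captures all elements
  of~$Y$, and by~(M4) it contains~$D$, so $D$ is a set. It is
  transitive and $Y \subseteq D$. Given $\vec{x} \in D$, in~$\MM$ there
  is a single $y \in Y'^*$ with $\lambda(x_k) \leq \lambda(y)$ for
  all~$k$. Therefore $\Vdash \Box\, \exists w \in Y\,
  R_\phi(\vec{x},w)$, and \eqref{eq:tuples} follows by~(M4).
\end{proof}

\begin{corollary}
  \label{cor:refutation}
  $\IZF$ proves: if the reflection principle for~$\phi$ is false, then
  there is a progressive map on a chain-complete poset which has no
  fixed point.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:reflection}, $\Long(\bot)$ implies~$\bot$. Apply
  Proposition~\ref{prop:key} with $A = \bot$.
\end{proof}

A progressive map~$f$ on a chain-complete poset can be iterated along a
trichotomous ordinal by $\tilde{f}(i) = \sup_{j < i} f(\tilde{f}(j))$,
see~\cite{BL}. Say that \emph{fixed points are reached by iteration} if
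for every such~$f$ there are a trichotomous ordinal~$W$ and $i \in W$
for which $\tilde{f}(i)$ is a fixed point.

\begin{proposition}
  \label{prop:iteration}
  If fixed points are reached by iteration then $\Long(\bot)$ holds,
  and hence so does the reflection principle for all formulas.
\end{proposition}

\begin{proof}
  Let $\kappa$ and $Q$ be as in the proof of
  Proposition~\ref{prop:key}, with $A = \bot$. The names $q \in Q$ with
  $\Vdash$ ``$q$ is an ordinal and $q \leq \kappa$'', taken modulo
  $\Vdash q = q'$, form a complete lattice in which suprema are codes
  of unions. Let $f(q)$ be the code of $q + 1$ below~$\kappa$. Along
  any trichotomous ordinal~$W$ we have $\Vdash \tilde{f}(i) \leq |W_i|$
  by induction on~$i$. If $\tilde{f}(i)$ is a fixed point then $\Vdash
  \tilde{f}(i) = \kappa$, so $\Vdash \kappa \leq |W|$. By the
  definition of~$\kappa$ this gives $\Vdash \lnot\Bd$.
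\end{proof}

\section{Discussion}
\label{sec:discussion}

Bauer's counterexample~\cite{Bauer} shows that constructively there may
be too few chains to reach a fixed point, and Bauer and
Lumsdaine~\cite{BL} trace every such counterexample to a shortage of
trichotomous ordinals. By Corollary~\ref{cor:refutation} the same
shortage must lie behind any refutation of reflection. For the Relation
Reflection Scheme we know more: a model of~$\IZF$ which merely fails to
validate it must fail to validate~$\BW$.

Aczel~\cite{Aczel} proved that his scheme is preserved by suitable
Heyting-valued extensions, which establishes it in models built over a
universe that already satisfies it. Theorem~\ref{thm:main} assumes no
such ground universe. Its proof depends heavily on the Power set axiom,
as we should expect. Without that axiom Lubarsky~\cite{Lubarsky} showed
that reflection can fail in constructive set theory with full
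Separation, and Friedman, Gitman and Kanovei~\cite{FGK} showed that it
can fail even classically.

Two questions remain. The first is whether $\BW$ can be removed from
Theorem~\ref{thm:main}. It was used only through
Proposition~\ref{prop:key}, once to bound the sets of a given size and
once to run the discarding process. The second is whether $\BW$ alone
implies full reflection, and not just its double negation. The obstacle
is Step~3, which produces a set that need not be closed under pairs.

\appendix

\section{The Boolean-valued model}
\label{sec:model}

The construction combines Barr's Boolean cover~\cite{Barr}, in the form
familiar from Friedman's translation~\cite{Friedman}, with the
Heyting-valued models of~$\IZF$ studied by Grayson~\cite{Grayson}. We
add the actual sets as atoms. Everything takes place in~$\IZF$.

\subsection{The Boolean algebra}

For $r \in \Omega$, the truth values~$p$ such that $(p \lthen r) \lthen
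r$ implies~$p$ form a complete Boolean algebra~$\Omega_r$, with least
element~$r$ and complement $p \lthen r$. Let $B = \prod_{r \in \Omega}
\Omega_r$ and define $\delta : \Omega \to B$ by
\begin{equation*}
  \delta(p) = \bigvee \set{1 \such p}
  = \bigl((p \lthen r) \lthen r\bigr)_{r \in \Omega}.
\end{equation*}
The map $\delta$ preserves finite meets and all joins. If $\delta(p) =
1$ then $p$ holds, as we see by looking at the coordinate $r = p$.

\subsection{Names and their values}

Names are generated inductively. For every set~$x$ there is an
\emph{atom name} $\hat{x} = \pair{0,x}$. For every set~$u$ of pairs
$\pair{w,b}$, where $w$ is a name and $b \in B$, there is a \emph{set
  name} $\pair{1,u}$, which we abbreviate as~$u$. Let $\dom(u)$ be the
set of its first components. For set names $u$, $u'$ and any name~$v$
we define by recursion
\begin{align*}
  \sem{v \in u} &= \bigvee\nolimits_{\pair{w,b} \in u} b \land \sem{v = w}, \\
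  \sem{u = u'} &=
  \bigwedge\nolimits_{\pair{w,b} \in u} (b \lthen \sem{w \in u'}) \land
  \bigwedge\nolimits_{\pair{w,b} \in u'} (b \lthen \sem{w \in u}).
\end{align*}
For atoms we put $\sem{\hat{x} = \hat{y}} = \delta(x = y)$ and
$\sem{v \in \hat{x}} = \sem{\hat{x} = u} = \sem{u = \hat{x}} = 0$.
Being an atom has value $1$ or~$0$ according to the tag. Finally,
\begin{equation*}
  \sem{\Box\phi(\hat{x}_1, \ldots, \hat{x}_n)} =
  \delta(\phi(x_1, \ldots, x_n)),
\end{equation*}
and the value is~$0$ if an argument is a set name. These predicates
respect equality because $\delta$ preserves meets. Connectives and
quantifiers are interpreted by the operations of~$B$. A quantifier
ranges over a class of names, but by Separation the resulting values
form a subset of~$B$. In the main text we omit the hats.

\subsection{Proof of Proposition~\ref{prop:rules}}

The laws of equality follow by the usual induction on names, and
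classical logic is sound because $B$ is Boolean. Extensionality for
sets is built into the definition. Pairing, Union and Infinity have
their usual names, and $\in$-induction follows by induction on names.
Separation for $\psi$ on~$u$ is witnessed by $\set{\pair{w, b \land
    \sem{\psi(w)}} \such \pair{w,b} \in u}$. For Collection on~$u$, we
collect a name~$v$ for each $w \in \dom(u)$ and each $b \in B$ of the
form $\sem{\psi(w,v)}$, and give all these names the weight~$1$. For
Power set, let $Q_u$ be the set of all functions $\dom(u) \to B$,
regarded as set names. If $v$ is a set name and $q(w) = \sem{w \in v}$,
then
\begin{equation}
  \label{eq:power}
  \sem{v \subseteq u} \leq \sem{v = q},
\end{equation}
so $Q_u \times \set{1}$ names a set containing all subsets of~$u$. This
proves~(M1), whose last claim is immediate from the definitions.

Property~(M2) holds because $\delta$ preserves finite meets and all
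joins. Property~(M3) holds because $\delta(\phi) \leq b$ if and only if
$\phi$ implies $b = 1$. For~(M4) note that $\Vdash_A \Box\phi$ means
$\delta(A \lor \phi) = 1$. For~(M5), the set $a^*$ is named by
$\set{\pair{\hat{x},1} \such x \in a}$, and the atoms in~$u$ belong to
$a^*$ for $a = \set{x \such \hat{x} \in \dom(u)}$. For~(M6), collect
an~$x$ for each element of~$B$ of the form $\sem{\psi(\hat{x})}$.

It remains to prove~(M7). Collect a set name~$v$ for each element
of~$B$ of the form $\sem{v = \kappa}$, and let $N$ be the union of
their domains. Then $u = N \times \set{1}$ satisfies $\Vdash \kappa
\subseteq u$. Take $Q = Q_u$, and let $e(p)$ be the function $w \mapsto
\sem{w \in \min(\tau(p),\kappa)}$ on~$N$. As in~\eqref{eq:power}, we
get $\Vdash e(p) = \min(\tau(p),\kappa)$.

\end{document}
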